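\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\dd}{\partial}
\newcommand{\ges}{\geqslant}
\newcommand{\les}{\leqslant}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\ph}{\varphi}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\hh}{\widetilde{h}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\msum}{\hbox{$\sum$}}
\newcommand{\mprod}{\hbox{$\prod$}}
\newcommand{\q}{\quad}
\newcommand{\sk}{\par\smallskip}
\newcommand{\ms}{\par\medskip}
\newcommand{\bs}{\par\bigskip}
\newcommand{\msn}{\par\medskip\noindent}
\newcommand{\bsn}{\par\bigskip\noindent}
\begin{document}
\title[Bi-Lipschitz invariance of weights and spectrum]
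{Bi-Lipschitz invariance of weights and spectrum of semi-weighted-homogeneous singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that the weights of a semi-weighted-homogeneous isolated hypersurface singularity of any positive dimension are determined by the bi-Lipschitz type of its zero set for the outer metric. The homeomorphisms are not assumed to be ambient or subanalytic. Within this class, the Steenbrink spectrum, the minimal exponent, the multiplicity and the embedded topological type are therefore bi-Lipschitz invariants. This extends a theorem of Fernandes, Medeiros and Sampaio for Brieskorn-Pham polynomials. The ratios of the weights are recovered from the places where a thin neighborhood of the hypersurface cannot be retracted onto it.
\end{abstract}
\maketitle

\centerline{\bf Introduction}
\bsn
K.~Saito \cite{SaK} proved that the weights of a weighted homogeneous polynomial with an isolated singularity can be chosen in $(0,\frac12]$, and that they are then analytic invariants of the hypersurface. It is an old problem to decide how much of the structure of the hypersurface is needed to recover them. The embedded topological type suffices for two variables \cite{YS2}, for three variables \cite{Sae}, and for Brieskorn-Pham polynomials $\sum_ix_i^{a_i}$ \cite{YS1}. In this paper we solve the {\it metric} version of the problem for any number of variables.
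\sk
Let $f\in\C\{x_1,\dots,x_n\}$ with $n\ges2$. We say that $f$ is {\it semi-weighted-homogeneous} with weights $w_i\in\Q$, where
$$0<w_1\les\cdots\les w_n\les\tfrac12,\leqno(1)$$
if all its monomials $x^{\nu}$ satisfy $\sum_iw_i\nu_i\ges1$, and the sum $f_0$ of the terms with $\sum_iw_i\nu_i=1$ has an isolated singularity at $0$. The germ $Z_f:=f^{-1}(0)$ is endowed with the {\it outer metric}, that is, the restriction of the Euclidean distance of $\C^n$.
\msn
{\bf Theorem~1.} {\it Let $f,g\in\C\{x_1,\dots,x_n\}$ be semi-weighted-homogeneous with weights $w_i$ and $w'_i$ respectively, normalized as in $(1)$. If there is a bi-Lipschitz homeomorphism $h:(Z_f,0)\to(Z_g,0)$, then $w_i=w'_i$ for all $i$.}
\ms
Here $h$ need not be subanalytic, and need not extend to a homeomorphism of $(\C^n,0)$. By \cite{St}, \cite{Va}, the spectrum of $f$ is
$$\Sp_f(t)=\mprod_{i=1}^n\,(t^{w_i}-t)/(1-t^{w_i}),\leqno(2)$$
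and its multiplicity is $\lceil1/w_n\rceil$, see (1.2) below. This gives the following consequences.
\msn
{\bf Corollary~1.} {\it Under the hypotheses of Theorem~$1$, the functions $f$ and $g$ have the same spectrum, hence the same Milnor number and the same minimal exponent. They also have the same multiplicity.}
\msn
{\bf Corollary~2.} {\it Under the hypotheses of Theorem~$1$, there is a homeomorphism $\psi$ of $(\C^n,0)$ with $f=g\circ\psi$.}
\ms
The closest earlier result is due to Fernandes, Medeiros and Sampaio \cite{FMS}, who proved Theorem~1 when both $f$ and $g$ are Brieskorn-Pham polynomials. The last assertion of Corollary~1 settles the metric form of Zariski's multiplicity question within the semi-weighted-homogeneous class, see \cite{Sam2} for recent work on this question. The topological form now has a negative answer \cite{OA}, and multiplicity is not a bi-Lipschitz invariant in higher codimension \cite{BFSV}. We do not know whether the spectrum of an {\it arbitrary} isolated hypersurface singularity is a bi-Lipschitz invariant.
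\sk
In \cite{FMS} the exponents are read off from the tangent cone and from the scales at which vanishing cycles appear in small balls. We also use vanishing cycles in small balls. For general weights, however, the restriction of $f_0$ to the variables of large weight may have non-isolated singularities, and the topology seen at a given scale is not determined by the weights, see Example~(4.1). We measure instead how far from $Z_f$ one has to go to {\it fill} these cycles, in the spirit of Gromov's filling radius \cite{Gr}.
\sk
Consider the box $\{|x_i|\les Ct^{w_i}\}$ for small $t>0$, and the $Ct^{w_n}$-neighborhood of $Z_f$. Inside the box, at each scale $t^{w_k}$ with $w_k<w_n$, there are locally essential spheres in $Z_f$ which bound disks in this neighborhood (Proposition~(2.1)). Far from the box, the neighborhood retracts onto $Z_f$ with small displacement (Proposition~(2.2)). Such retractions can be transported by $h$, because $h$ extends to a Lipschitz {\it map} of $\C^n$. So $h$ has to send a large part of the box of $f$ close to the box of $g$, and counting points gives
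$$w_i/w_n=w'_i/w'_n\q(i\in[1,n]).\leqno(3)$$
The integer part and the fractional part of $1/w_n$ are then obtained from two rescaled limits.
\sk
Section~1 contains the estimates on general slices and the results quoted from the literature. The two propositions just described are shown in Section~2. Theorem~1 and its corollaries are deduced in Section~3, and Section~4 gives three examples.
\bs\bs
\vbox{\centerline{\bf 1. Weighted estimates}
\bsn
This section fixes the notation and bounds the gradient along general slices from below.}
\msn
{\bf 1.1.~Notation.} Let $f$ be as in the introduction. Analytic coordinate changes are locally bi-Lipschitz, so by finite determinacy we may assume that $f$ is a polynomial. Put $Z:=f^{-1}(0)\subset\C^n$ and $f_i:=\dd f/\dd x_i$ for $i\in[1,n]$. For $t>0$, set
$$t\cdot x:=(t^{w_i}x_i)_i,\q\rho(x):=\max_i|x_i|^{1/w_i},\q f^t(x):=t^{-1}f(t\cdot x).$$
The function $\rho$ is locally Lipschitz, $\rho(t\cdot x)=t\rho(x)$, and the coefficients of $f^t$ tend to those of $f_0$ as $t\to0$. Looking at $f^t$ on the compact set $\{\rho=1\}$, we get near the origin
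$$\msum_i\,\rho^{w_i}|f_i|\ges c\rho,\q\q|\dd_i\dd_jf|\les C\rho^{1-w_i-w_j}\les C\rho^{1-2w_n}.\leqno(1.1.1)$$
Throughout, $c$ and $C$ denote positive constants which are independent of $t$ and of the point considered, and may change from line to line. We write $B(x,r)$ for the closed Euclidean ball.
\sk
An integer $k\in[1,n{-}1]$ is called a {\it jump} if $w_k<w_{k+1}$. If $k$ is a jump or $0$, let $\pi_k:\C^n\to\C^k$ be the projection to the first $k$ coordinates, and put
$$G_k:=\bigl(\msum_{j>k}\,\rho^{2w_j}|f_j|^2\bigr)^{1/2},\q\q\xi_k:=G_k^{-2}\,\msum_{j>k}\,\rho^{2w_j}\overline{f_j}\,\dd_j.$$
We also use the notation $t\cdot p$ for $p\in\C^k$, and set $w_0:=0$. The vector field $\xi_k$ is a weighted Kuo field, as in \cite{Pa}. It is locally Lipschitz on $\{G_k\ne0\}$, and satisfies
$$\xi_kf=1,\q\q|\xi_kx_j|\les\rho^{w_j}/G_k.\leqno(1.1.2)$$
Note that $\log\rho$ is a Lipschitz function of time along any path with $|\dot x_j|\les C\rho^{w_j}$ for all $j$.
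\msn
{\bf 1.2.~Variables of maximal weight.} Let $m$ be the number of $i$ with $w_i=w_n$. Write $x=(x',y)\in\C^{n-m}\times\C^m$, and set
$$D:=\lfloor1/w_n\rfloor\ges2,\q\q\om:=1-Dw_n\in[0,w_n).$$
The degree of $f_0$ in $y$ is at most $D$. Let $\ph_{x'}(y)$ be its part of degree $D$. A form in $y$ is called {\it nonsingular} if its partial derivatives have no common zero except $0$.
\msn
{\bf Lemma~1.2.} {\it The form $\ph_{x'}$ is nonsingular for general $x'$. If $\om=0$, then $f$ has multiplicity $D$. If $\om>0$, then $f$ has multiplicity $D{+}1$, and its part of degree $D{+}1$ is
$$Q=\msum_{w_l=\om}\,x_l\,\ph_l(y)+Q',\leqno(1.2.1)$$
where $Q'$ does not involve the variables of weight $\om$, and the $\ph_l$ are forms of degree $D$ having no common zero except $0$.}
\msn
{\it Proof.} The restriction of $\dd_if_0$ to $\{x'=0\}$ vanishes unless $1-w_i\in\Z w_n$. This condition means $w_i=w_n$ if $\om=0$, and $w_i=\om$ if $\om>0$. Since $f_0$ has an isolated singularity, in the first case $\ph_{x'}=f_0(0,y)$ is nonsingular. In the second case the $\ph_l:=\dd_lf_0(0,y)$ with $w_l=\om$ have no common zero except $0$. A general linear combination of them is nonsingular by Bertini's theorem, and is one of the $\ph_{x'}$.
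\sk
A monomial of degree $e$ has weight at most $ew_n$. This gives the multiplicity in both cases. If a monomial of degree $D{+}1$ is divisible by a variable of weight $\om$, then its weight is at most $1$, with equality only if all its other factors have weight $w_n$. So (1.2.1) holds, and Lemma~(1.2) follows.
\ms
After a linear change of $y$, the coefficient $u_0(x')$ of $x_n^D$ in $f_0$ is a nonzero polynomial. It is weighted homogeneous of degree $\om$, and is the limit of $u^t:=\dd_n^Df^t/D!$ as $t\to0$. For any $A>0$ there is $A'>0$ such that
$$|f^t(x)|\les A|u^t(x)|\,\,\Longrightarrow\,\,f^t(x_1,\dots,x_n{+}\tau)=0\,\,\,\hbox{for some}\,\,\,|\tau|\les A'.\leqno(1.2.2)$$
Indeed, if $f^t(x)\ne0$, then $u^t(x)/f^t(x)$ is, up to sign, the $D$th elementary symmetric function of the inverses of the roots $\tau$, and there are at most $\deg f$ roots. The conclusion of (1.2.2) implies that $\dist(t\cdot x,Z)\les A't^{w_n}$.
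\msn
{\bf 1.3.~General slices.} The next assertion is a variant of Teissier's idealistic Bertini theorem \cite{Te}.
\msn
{\bf Proposition~1.3.} {\it Let $k$ be a jump. There is a nonzero polynomial $P_k$ on $\C^k$ with $P_k(0)=0$ and with the following property. For every compact subset $K\subset\{P_k\ne0\}$ there is a neighborhood $U$ of $0\in\C^n$ such that, for small $t>0$, we have on $U\cap\pi_k^{-1}(t\cdot K)$}
$$t^{w_i}|f_i|\les C(|f|+G_k)\q(i\les k),\leqno(1.3.1)$$
$$|f|+G_k\ges c\,\rho\,(t/\rho)^{w_k}.\leqno(1.3.2)$$
\msn
{\it Proof.} Let $N$ be a common denominator of the $w_i$. Write $z=(x_{k+1},\dots,x_n)$, and consider on $\C\times\C^k\times\C^{n-k}$ the polynomial and the ideal
$$F(\tau,p,z):=f(\tau^{Nw_1}p_1,\dots,\tau^{Nw_k}p_k,z),\q\q I:=\bigl(F,\,x_j\dd_jF\,\,(j>k)\bigr).$$
Put $T:=\{\tau=z=0\}\cong\C^k$. Let $E$ run over the irreducible components of the divisor defined by $I$ on the normalized blow-up of $I$. Choose $P_k$ vanishing at $0$ and on the intersection of $T$ with the image of $E$, whenever this image does not contain $T$.
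\sk
Assume that the image of $E$ contains $T$. If $\tau$ vanishes on $E$, then $p:E\to\C^k$ is dominant. At a general point of $E$ there are then local analytic coordinates $(v,p_1,\dots,p_k,\dots)$ such that $E=\{v=0\}$ and $\tau$ is a power of $v$. If $\tau$ does not vanish on $E$, then $(\tau,p):E\to\C^{k+1}$ is dominant, since its image is irreducible and strictly contains $\{\tau=0\}$. In this case we take coordinates $(v,\tau,p_1,\dots,p_k,\dots)$ with $E=\{v=0\}$. In both cases the coordinate vector field $\eta$ dual to $p_i$ kills $\tau$ and the other $p_l$, and does not decrease $\ord_E$. Hence
$$\ord_E\,\dd F/\dd p_i=\ord_E\bigl(\eta F-\msum_{j>k}\,(\eta x_j)\,\dd_jF\bigr)\ges\ord_E\,I.$$
So $\dd F/\dd p_i$ is integral over $I$ at every point of $T\cap\{P_k\ne0\}$. Near $K\subset T$ it is therefore bounded by a constant times $|F|+\sum_{j>k}|x_j\dd_jF|$. Setting $t=\tau^N$ and using $|x_j|\les\rho^{w_j}$, we get (1.3.1).
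\sk
We have $\rho\ges ct$ on $\pi_k^{-1}(t\cdot K)$, since $0\notin K$. By (1.1.1) and (1.3.1) it follows that $\rho\les C(\rho/t)^{w_k}(|f|+G_k)$. This proves Proposition~(1.3).
\msn
{\bf Remark~1.3}\,(i). For $k=0$ the inequality (1.3.2) holds by (1.1.1). Conditions involving $P_0$ or $\pi_0$ are understood to be empty.
\msn
{\bf Remark~1.3}\,(ii). For $f=f_0$, homogeneity shows that (1.3.2) holds with $t=1$ on the whole of $\pi_k^{-1}(K)$. In particular $0$ is a regular value of $f_0(p,\cdot)$ for $p\in K$.
\msn
{\bf Remark~1.3}\,(iii). Multiplying the $P_k$ by nonzero polynomials, starting from the largest jump, we may and will assume that Proposition~(1.3) holds for both $f$ and $f_0$, and that $P_k(p)\ne0$ implies the following:
\sk
(a) $u_0$ does not vanish identically on $\pi_k^{-1}(p)$;
\sk
(b) $\ph_p$ is nonsingular, if $k=n{-}m$;
\sk
(c) $P_l(p,\cdot)$ is not identically zero, if $l$ is the jump following $k$.
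\msn
{\bf 1.4.~Quoted results.} We will use the following three facts.
\sk
(A) If $Y'$ is a Runge open subset of a Stein manifold $Y$ of dimension $e$, then $H_e(Y',\Z)\to H_e(Y,\Z)$ is injective \cite{AN}. This applies when $Y$ is a closed submanifold of a convex open subset of $\C^d$ and $Y'$ is its intersection with a smaller convex open subset.
\sk
(B) A reduced complex analytic germ which is bi-Lipschitz homeomorphic to $(\C^e,0)$ for the outer metric is smooth \cite{Sam1} (see \cite{BFLS} for subanalytic homeomorphisms). So bi-Lipschitz homeomorphisms preserve singular loci.
\sk
(C) The Milnor fiber of an isolated critical point in $d$ variables has the homotopy type of a nonempty bouquet of $(d{-}1)$-spheres \cite{Mi}. Let $\ph$ be a nonsingular form of degree $D\ges2$ in $m$ variables. Then the number of spheres is $(D{-}1)^m$, and for $m\ges2$ the group $\Ht_{m-2}$ of the link of $\{\ph=0\}$ has rank
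$$\kappa_m(D)=(D{-}1)^{m-1}-(D{-}1)^{m-2}+\cdots+(-1)^m(D{-}1),\leqno(1.4.1)$$
see \cite{MO}. Grouping the terms in pairs shows that $\kappa_m$ is strictly increasing for $D\ges2$. So, for fixed $e$ and $m\ges2$, the local homology of $\C^e\times\{\ph=0\}$ at a singular point determines $D$.
\msn
{\bf 1.5.~Rescaled limits.} The following argument is due to Sampaio \cite{Sam1} in the case of tangent cones. Let $h:(Z_f,0)\to(Z_g,0)$ be a bi-Lipschitz homeomorphism of arbitrary hypersurface germs. Take sequences $x^{(\nu)}\to0$ in $Z_f$ and $r_{\nu}\to0$ in $\R_{>0}$.
\msn
{\bf Lemma~1.5.} {\it Assume that nonzero constant multiples of the functions $f(x^{(\nu)}{+}r_{\nu}z)$ and $g(h(x^{(\nu)}){+}r_{\nu}z)$ converge locally uniformly to nonzero polynomials $F$ and $F'$. Then there is a bi-Lipschitz homeomorphism $\{F=0\}\to\{F'=0\}$ fixing $0$.}
\msn
{\it Proof.} By Hurwitz's theorem, $\{F=0\}$ is the set of limits of sequences of points of the rescaled sets $(Z_f-x^{(\nu)})/r_{\nu}$, and similarly for $F'$. Extend $h$ and $h^{-1}$ to Lipschitz maps of $\C^n$, one real coordinate at a time. The rescaled extensions are uniformly Lipschitz and fix $0$, so they converge along a subsequence. The two limits exchange the zero sets, and are mutually inverse on them. This proves Lemma~(1.5).
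\bs\bs
\vbox{\centerline{\bf 2. Thin fillings and retractions}
\bsn
This section compares the neighborhood of $Z$ of width $t^{w_n}$ inside and outside the box $\{\rho\les Ct\}$.}
\msn
{\bf 2.1.~Essential spheres with thin fillings.} Let $k$ be a jump, and put $d:=n-k$. Denote by ${\mathbb B}^d\subset\R^d$ the closed unit ball.
\msn
{\bf Proposition~2.1.} {\it Assume $P_k(p)\ne0$. There are a neighborhood $V$ of $p\in\C^k$ and constants $c,C>0$ such that, for small $t>0$ and every $o\in(t\cdot V)\times\{0\}\subset\C^n$, there is a continuous map $\si:{\mathbb B}^d\to B(o,Ct^{w_{k+1}})$ satisfying the following conditions.
\sk
{\rm(i)} The image of $\si$ lies within distance $Ct^{w_n}$ of $Z$, and $\si(\dd{\mathbb B}^d)\subset Z$.
\sk
{\rm(ii)} The restriction of $\si$ to $\dd{\mathbb B}^d$ is not null-homotopic in $Z\cap B(o,ct^{w_k})$.}
\msn
{\it Proof.} We first work with $f_0$ on the slice $\pi_k^{-1}(p)=\C^d$. Let $\Lambda$ be the vector space of affine functions on $\C^d$. For $\ell\in\Lambda$, set
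$$F_{\ell}:=(f_0-u_0\ell)|_{\C^d},\q\q Y_{\ell}:=\{F_{\ell}=0\}\subset\C^d.$$
Let $\ell$ stay in a bounded set. For $\rho\ges1$, the functions $u_0\ell$ and $\rho^{w_j}\dd_j(u_0\ell)$ are $O(\rho^{\om+w_n})$. Moreover
$$\om+w_n=1-(D{-}1)w_n<1-w_k.\leqno(2.1.1)$$
Since $f_0=u_0\ell$ on $Y_{\ell}$, Remark~(1.3)\,(ii) then gives
$$\bigl(\msum_{j>k}\,\rho^{2w_j}|\dd_jF_{\ell}|^2\bigr)^{1/2}\ges c\rho^{1-w_k}\q\hbox{on}\,\,\,Y_{\ell}\cap\{\rho\ges C\}.\leqno(2.1.2)$$
So the algebraic set $\{F_{\ell}={\rm d}F_{\ell}=0\}\subset\Lambda\times\C^d$ is proper, hence finite, over $\Lambda$. Its image $\Delta\subset\Lambda$ is a closed algebraic subset which does not contain $0$.
\sk
Choose $z\in\C^d$ at which $u_0\ne0$, and let $\ell'$ be the Taylor polynomial of order $1$ of $f_0/u_0$ at $z$. Then $f_0/u_0-\ell'$ has an isolated critical point at $z$. Let $B$ be a closed Milnor ball for it on which $u_0$ does not vanish. Adding to $\ell'$ a small nonzero constant, and perturbing the result slightly, we find $\ell_1\notin\Delta$ such that $Y_{\ell_1}\cap B$ is diffeomorphic to the Milnor fiber. By (A) and (C) in (1.4), there is a map $\gamma_1$ from $\dd{\mathbb B}^d$ to the interior of $Y_{\ell_1}\cap B$ whose class in $\Ht_{d-1}(Y_{\ell_1})$ is nonzero.
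\sk
Join $\ell_0:=0$ to $\ell_1$ by a smooth path $\ell_{\tau}$ in $\Lambda\setminus\Delta$, and write $F:=F_{\ell_{\tau}}$. The equations
$$\dot x_j=-(\dd_{\tau}F)\,\rho^{2w_j}\,\overline{\dd_jF}\,\big/\,\msum_{l>k}\,\rho^{2w_l}|\dd_lF|^2\q(j>k)$$
preserve the family $Y_{\ell_{\tau}}$. On this family we have $|\dot x_j|\les C\rho^{w_j}$ by (2.1.1--2). So the flow exists for $\tau\in[0,1]$, and trivializes the family. It extends $\gamma_1$ to a homotopy $\gamma_{\tau}:\dd{\mathbb B}^d\to Y_{\ell_{\tau}}$, and the class of $\gamma_0$ in $\Ht_{d-1}(Y_0)$ is nonzero.
\sk
Now let $(t,p')$ be close to $(0,p)$. The homotopy $\gamma_{\tau}$ has compact image and passes only through regular points of the $F_{\ell_{\tau}}$. By the implicit function theorem there is a nearby homotopy $\gamma'_{\tau}$ with values in
$$\{f^t-u^t\ell_{\tau}=0\}\cap\pi_k^{-1}(p').$$
Follow it by a contraction of $\gamma'_1$ in $\{p'\}\times B$. We get a uniformly bounded map $\si':{\mathbb B}^d\to\pi_k^{-1}(p')$ with boundary $\gamma'_0$, and $|f^t|\les C|u^t|$ on its image. Put $\si:=t\cdot\si'$ and $o:=(t\cdot p',0)$. Then $\si$ takes values in $B(o,Ct^{w_{k+1}})$, and (i) holds by (1.2.2).
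\sk
For (ii), let $K\subset\{P_k\ne0\}$ be a closed ball with center $p$, and let $U$ be an open polydisk as in Proposition~(1.3). We take $V$ inside the concentric ball of half the radius. By (1.3.2),
$$Y:=Z\cap U\cap\pi_k^{-1}(t\cdot p')$$
is a Stein manifold of dimension $d{-}1$. Take an open ball $B'\subset\C^d$ which contains the image of $\gamma_0$ and whose boundary is transversal to $Y_0$. For $(t,p')$ close to $(0,p)$, the zero set of $f^t(p',\cdot)$ in $B'$ is a small isotopic deformation of $Y_0\cap B'$. So $\gamma'_0$ has a nonzero class in its reduced homology. By (A) in (1.4), $\si|_{\dd{\mathbb B}^d}$ has a nonzero class in $\Ht_{d-1}(Y)$.
\sk
Finally, let $x\in Z\cap B(o,ct^{w_k})$. For $c$ small we have $\pi_k(x)=t\cdot p''$ with $p''\in K$. Move $x$ for time $1$ along the vector field
$$\eta-(\eta f)\,\xi_k\q\hbox{with}\q\eta:=\msum_{i\les k}\,t^{w_i}(p'_i-p''_i)\,\dd_i.$$
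The trajectory stays in $Z\cap\pi_k^{-1}(t\cdot K)$. By (1.1.2) and (1.3.1) it satisfies $|\dot x_j|\les C\rho^{w_j}$ for all $j$, so it stays in $U$ if $t$ is small. Its end point defines a continuous map $Z\cap B(o,ct^{w_k})\to Y$ which fixes the points lying in $Y$. This gives (ii), and Proposition~(2.1) follows.
\msn
{\bf 2.2.~Retractions outside the box.} Let $k$ be a jump or $0$, and let $K\subset\{P_k\ne0\}$ be compact.
\msn
{\bf Proposition~2.2.} {\it For $A>0$ there is $C_A>0$, depending only on $f$ and $A$, with the following property. For every $\de>0$ there are $M>0$ and a neighborhood $U$ of $0$ such that, for small $t>0$, the set
$$\Omega:=\bigl\{x\in U\cap\pi_k^{-1}(t\cdot K)\,\big|\,\rho(x)\ges Mt,\,\,\,\dist(x,Z)\les At^{w_n}\bigr\}$$
admits a continuous map $R:\Omega\to Z$ which is the identity on $\Omega\cap Z$ and satisfies}
$$|R(x)-x|\les C_At^{w_n}+\de\,t^{w_{k+1}}.\leqno(2.2.1)$$
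\msn
{\it Proof.} Let $x\in\Omega$. Put $s:=t^{w_n}$, $\rho:=\rho(x)$, and $\lambda:=s\rho^{1-2w_n}$. Since $s\les M^{-w_n}\rho^{w_i}$ for all $i$, a displacement of size $O(s)$ changes $\rho$ by a factor at most $2$ when $M$ is large. Taylor's formula and (1.1.1) give $|f(x)|\les C_1s(|\nabla f(x)|+\lambda)$, where $\nabla f=(f_i)_i$ and $C_1$ depends only on $f$ and $A$. We first apply a damped Newton step
$$x^*:=x-f(x)\,\overline{\nabla f(x)}\big/\bigl(|\nabla f(x)|^2+\lambda^2\bigr).$$
Then $|x^*-x|\les C_As$ with $C_A:=2C_1$. By Taylor's formula again,
$$|f(x^*)|\les\frac{|f(x)|\,\lambda^2}{|\nabla f(x)|^2+\lambda^2}+Cs\lambda\les C's\lambda=C'\rho\,(t/\rho)^{2w_n}.\leqno(2.2.2)$$
For small $t$ we have $\pi_k(x^*)\in t\cdot K'$, where $K'\subset\{P_k\ne0\}$ is a fixed compact neighborhood of $K$.
\sk
Next move $x^*$ for time $1$ along the vector field $-f(x^*)\xi_k$. The first $k$ coordinates are unchanged, and $f$ decreases linearly to $0$. Since $2w_n>w_k$, it follows from (1.3.2) and (2.2.2) that $G_k\ges c\rho(t/\rho)^{w_k}$ for $M$ large, as long as the value of $\rho$ on the trajectory is within a factor $4$ of $\rho(x)$. During this time (1.1.2) gives
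$$|\dot x_j|\les C\rho^{w_j}(t/\rho)^{2w_n-w_k}\q(j>k).$$
For $M$ large, this keeps the value of $\rho$ within a factor $3$ of $\rho(x)$. So the trajectory exists up to time $1$. Let $R(x)\in Z$ be its end point. It depends continuously on $x$, and equals $x$ if $f(x)=0$. We have
$$|R(x)-x^*|\les Ct^{w_{k+1}}(t/\rho)^{2w_n-w_k-w_{k+1}}.$$
The last exponent is positive, so the right-hand side is at most $\de\,t^{w_{k+1}}$ for $M$ large. This proves Proposition~(2.2).
\bs\bs
\vbox{\centerline{\bf 3. Proofs of the main theorem and its corollaries}
\bsn
In this section the weights are recovered in three steps.}
\msn
{\bf 3.1.~Transport by the homeomorphism.} Let $f,g,h$ be as in Theorem~1. Objects attached to $g$ are marked with a prime, and $t'\cdot x$ refers to the weights $w'_i$. Let $\hh$ be a Lipschitz extension of $h$ to $\C^n$, and let $L\ges1$ be a Lipschitz constant for $\hh$ and $h^{-1}$. Put
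$$a_i:=w_i/w_n,\q b_i:=w'_i/w'_n,\q t:=s^{1/w_n},\q t':=s^{1/w'_n},$$
where $s>0$ is a small parameter. Thus $t^{w_i}=s^{a_i}$, $(t')^{w'_i}=s^{b_i}$, and $b_0=0$. Exchanging $f$ and $g$ if necessary, we assume
$$(a_1,\dots,a_n)\les(b_1,\dots,b_n)\q\hbox{in the lexicographic order}.\leqno(3.1.1)$$
If $a_1=1$, then all the $a_i$ and $b_i$ are $1$, and $f_0$, $g_0$ are nonsingular forms. They have the same degree by Lemma~(1.5) and (C) in (1.4), so Theorem~1 holds. {\it From now on we assume} $a_1<1$, that is, $m<n$.
\sk
Choose $p\in\C^{n-m}$ whose projection to $\C^k$ lies in $\{P_k\ne0\}$ for every jump $k$ of $f$. Let $W\subset\{P_{n-m}\ne0\}$ be a closed polydisk with center $p$, whose projections lie in the neighborhoods $V$ of Proposition~(2.1). Since $u_0$ does not vanish on $W$, (1.2.2) provides for each $q\in t\cdot W$ a point
$$x(q)\in Z_f\q\hbox{with}\q\pi_{n-m}(x(q))=q,\q|x(q)-(q,0)|\les Cs.$$
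No continuity in $q$ is needed. The map $\Phi(q):=h(x(q))$ satisfies
$$L^{-1}|q-\tilde q|\les|\Phi(q)-\Phi(\tilde q)|\les L|q-\tilde q|+Cs.\leqno(3.1.2)$$
\msn
{\bf Lemma~3.1.} {\it There are constants $C_0>0$ and $\de_0\in(0,1]$ with the following property. Let $k$ be a jump of $g$ or $0$, and let $K\subset\{P'_k\ne0\}$ be compact. Put $\be:=b_{k+1}$ and $r:=\de s^{\be}$, where $\de\in(0,\de_0]$ is fixed if $\be<1$, and $\de=1$ if $\be=1$. Then there is $M>0$ such that, for small $s$ and all $q\in t\cdot W$,}
$$\pi_k\bigl(B(\Phi(q),C_0r)\bigr)\subset t'\cdot K\,\,\Longrightarrow\,\,B(\Phi(q),C_0r)\cap\{\rho'\les Mt'\}\ne\emptyset.$$
\msn
{\it Proof.} Let $j$ be the largest index with $a_j\les\be$ and $a_j<1$. It exists by (3.1.1), and it is a jump of $f$. For small $s$ we have
$$s\les s^{a_{j+1}}\les r\les\de_0s^{a_j}.$$
Apply Proposition~(2.1) to the jump $j$ and the point $o=(\pi_j(x(q)),0)$, which is within distance $Cs^{a_{j+1}}$ of $x(q)$. After a change of constants, we get a disk $\si$ in $B(x(q),Cr)$, lying within distance $Cs$ of $Z_f$, whose boundary lies in $Z_f$ and is not null-homotopic in $Z_f\cap B(x(q),cs^{a_j})$. Here $c$ and $C$ are independent of $K$ and $\de$.
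\sk
Put $C_0:=A:=LC$. Then $\hh\circ\si$ lies in $B(\Phi(q),C_0r)$ and within distance $As$ of $Z_g$. Let $M$ and $R$ be given by Proposition~(2.2) for $g,k,K,A,\de$. If the implication fails, then $R\circ\hh\circ\si$ is defined, and lies in $Z_g\cap B(\Phi(q),(C_0{+}C_A{+}1)r)$. So $h^{-1}\circ R\circ\hh\circ\si$ is a null-homotopy of the boundary of $\si$ in
$$Z_f\cap B\bigl(x(q),L(C_0{+}C_A{+}1)r\bigr).$$
This is impossible if $L(C_0{+}C_A{+}1)\de_0\les c$. Lemma~(3.1) follows.
\msn
{\bf 3.2.~Ratios of the weights.} We now prove (3). The same argument produces points which are general for both $f$ and $g$.
\msn
{\bf Proposition~3.2.} {\it We have $a_i=b_i$ for all $i$, in particular $m=m'$. Moreover there is a compact subset $K\subset\{P'_{n-m}\ne0\}$ such that, for every small $s$, some $q\in t\cdot W$ satisfies}
$$\pi_{n-m}(\Phi(q))\in t'\cdot K,\q\q\rho'(\Phi(q))\les Ct'.\leqno(3.2.1)$$
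\msn
{\it Proof.} Let $k$ be $0$ or a jump of $g$. We show the following assertion by increasing induction on $k$.
\sk
$({\rm H}_k)$ We have $a_i=b_i$ for $i\les k$. There are $c_k>0$ and a compact subset $K\subset\{P'_k\ne0\}$ such that, for every small $s$, some $q_k\in t\cdot W$ satisfies $\pi_k\bigl(B(\Phi(q_k),c_ks^{b_k})\bigr)\subset t'\cdot K$.
\sk
The assertion $({\rm H}_0)$ is trivial. Assume $({\rm H}_k)$, and put $\be:=b_{k+1}>b_k$. By (3.1.2) there is $c>0$ such that $\Phi$ maps
$$S:=(t\cdot W)\cap B(q_k,cs^{b_k})$$
into $B(\Phi(q_k),c_ks^{b_k}/2)$ for small $s$. The set $S\subset\C^{n-m}$ contains a polydisk whose $i$th radius is a constant times $s^{b_k}$ for $i\les k$, and a constant times $s^{a_i}$ for $i>k$. For each admissible $\de$ and small $s$, Lemma~(3.1) applies to all $q\in S$. So the coordinates of $\Phi(q)$ satisfy
$$|\Phi_j(q)|\les C_0\de s^{\be}+M^{w'_j}s^{b_j}\q(q\in S),\leqno(3.2.2)$$
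where $M$ depends on $\de$. Using one fixed value of $\de$, we get a constant $C_1$ with
$$|\Phi_j(q)|\les C_1s^{\be}\q(q\in S,\,\,j>k).\leqno(3.2.3)$$
\sk
By (3.1.2) and (3.2.3), an $s^{\be}$-separated subset of $S$ has at most $Cs^{2k(b_k-\be)}$ elements. If $a_{k+1}<\be$, then $k{+}1\les n{-}m$, and $S$ has such a subset with at least $cs^{2k(b_k-\be)+2(a_{k+1}-\be)}$ elements. This is impossible for small $s$. So $a_{k+1}\ges\be$. Since the $a_i$ are weakly increasing, (3.1.1) then gives
$$a_i=b_i=\be\q(k<i\les l),$$
where $l$ is the largest index with $b_l=\be$. If $\be=1$, then $l=n$ and $k=n{-}m$, and (3.2.1) holds for $q=q_k$ by $({\rm H}_k)$ and (3.2.3). In this case we are done.
\sk
Assume $\be<1$. Then $l\les n{-}m$, and $l$ is the next jump of $g$. It remains to find $q_l$. Put
$$r:=\de s^{\be},\q\q v:=s^{2kb_k+2(l-k)\be}.$$
For $\de$ small, $S$ has an $r$-separated subset $S'$ with at least $c\,v\,r^{-2l}$ elements, where $c$ is independent of $\de$. The open balls of radius $r/2L$ around the points of $\Phi(S')$ are disjoint. So their union $\Xi\subset\C^n$ has volume
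$${\rm vol}\,\Xi\ges c'\,v\,r^{2(n-l)},\leqno(3.2.4)$$
with $c'>0$ independent of $\de$. For $\de$ fixed and $s$ small, (3.2.2--3) show that every $x\in\Xi$ satisfies
$$\pi_l(x)\in t'\cdot(K\times\Pi),\q\q|x_j|\les(C_0{+}1)r\q(j>l),$$
where $\Pi\subset\C^{l-k}$ is the closed polydisk of radius $C_1{+}1$.
\sk
Write $\pi_l(\Phi(q))=t'\cdot p(q)$, and suppose that $|P'_l(p(q))|\les\de$ for all $q\in S'$. A displacement of size at most $r$ changes the first $l$ rescaled coordinates by at most $\de$. Hence, with $C$ independent of $\de$,
$${\rm vol}\,\Xi\les C\,v\,r^{2(n-l)}\,\sup_{p'\in K}\,{\rm vol}\,\bigl\{z\in\Pi\,\big|\,|P'_l(p',z)|\les C\de\bigr\}.$$
The supremum tends to $0$ with $\de$, by condition (c) in Remark~(1.3)\,(iii) and the compactness of $K$. For a sufficiently small fixed $\de$, this contradicts (3.2.4). So there is $q_l\in S'$ such that $p(q_l)$ belongs to the compact set $(K\times\Pi)\cap\{|P'_l|\ges\de\}$. Then $({\rm H}_l)$ holds for a compact neighborhood of this set and a small $c_l$. The proof of Proposition~(3.2) is complete.
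\msn
{\bf 3.3.~The integer part.} Write
$$1/w_n=D+\ep,\q\q1/w'_n=D'+\ep'\q\q(\ep,\ep'\in[0,1)),$$
so that $\ep=\om/w_n$ and $\ep'=\om'/w'_n$. Take $q$ as in Proposition~(3.2). Along a sequence $s\to0$, we may assume
$$t^{-1}\cdot x(q)\to(p^{(1)},y^{(1)}),\q\q(t')^{-1}\cdot\Phi(q)\to(p^{(2)},y^{(2)}),\leqno(3.3.1)$$
where $P_{n-m}(p^{(1)})\ne0$ and $P'_{n-m}(p^{(2)})\ne0$. The situation is now symmetric in $f$ and $g$.
\sk
Write $z=(z',y)\in\C^{n-m}\times\C^m$. Since $a_i<1$ for $i\les n{-}m$, we have
$$t^{-1}f(x(q)+sz)\to f_0(p^{(1)},y^{(1)}{+}y).$$
The zero set of the limit is $\C^{n-m}\times Y$. By Remarks~(1.3)\,(ii) and (iii), $Y\subset\C^m$ is a smooth hypersurface of degree $D$ whose leading form $\ph_{p^{(1)}}$ is nonsingular. Such hypersurfaces form a connected family of smooth projective hypersurfaces transversal to the hyperplane at infinity. So $Y$ is homeomorphic to the Milnor fiber of $\ph_{p^{(1)}}$, and $\Ht_{m-1}(Y)$ has rank $(D{-}1)^m$. The same applies to $g$. By Lemma~(1.5) we get
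$$D=D'.\leqno(3.3.2)$$
\msn
{\bf 3.4.~Proof of Theorem~1.} By Proposition~(3.2) and (3.3.2), only the equality $\ep=\ep'$ remains. Assume for instance $\ep<\ep'$. Choose $\theta\in(\ep,\ep')$ different from all the $a_i$. We will rescale by $s^{\theta}$ at the points in (3.3.1).
\sk
The $i$th coordinate of $x(q)+s^{\theta}z$, divided by $s^{\min(a_i,\theta)}$, tends to $p^{(1)}_i$ if $a_i<\theta$, and to $z_i$ if $a_i>\theta$. For a monomial $x^{\nu}$ of $f$, put
$$e(\nu):=\msum_i\,\nu_i\min(a_i,\theta),\q\q N(\nu):=\msum_{a_i>\theta}\,\nu_i.$$
If $N(\nu)\ges D{+}1$, then $e(\nu)\ges(D{+}1)\theta$, with equality if and only if $|\nu|=N(\nu)=D{+}1$. If $N(\nu)\les D$, then
$$e(\nu)=\msum_i\,\nu_ia_i-\msum_{a_i>\theta}\,\nu_i(a_i-\theta)\ges D+\ep-D(1-\theta)=D\theta+\ep,$$
with equality if and only if $x^{\nu}$ is a monomial of $f_0$ of degree $D$ in $y$. The remaining factors of such a monomial have $a_i\les\ep<\theta$. We thus get
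$$s^{-D\theta-\ep}f(x(q)+s^{\theta}z)\to\ph_{p^{(1)}}(y).\leqno(3.4.1)$$
The same inequalities hold for $g$ with $\ep$ replaced by $\ep'$, but now $(D{+}1)\theta<D\theta+\ep'$. Every variable occurring in a monomial of $g$ of degree $D{+}1$ has $a_i\ges\ep'>\theta$. Hence
$$s^{-(D+1)\theta}g(\Phi(q)+s^{\theta}z)\to Q(z),\leqno(3.4.2)$$
where $Q$ is the form (1.2.1) for $g$. By Lemma~(1.5), the cones
$$X:=\{Q=0\},\q\q X_0:=\C^{n-m}\times\{\ph_{p^{(1)}}=0\}$$
are bi-Lipschitz homeomorphic. We show that this cannot happen.
\msn
{\bf Case 1}: $m=1$. Here $X_0$ is a hyperplane. By (B) in (1.4), the cone $X$ is smooth with its reduced structure, so $Q$ is the $(D{+}1)$st power of a linear form. But by (1.2.1), $Q$ has degree exactly $1$ in some variable. This is a contradiction.
\msn
{\bf Case 2}: $m\ges2$. Let $E\subset X$ be the coordinate subspace of the variables of weight $\om'$. For $v\in E$, put $\psi_v:=\sum_lv_l\ph'_l(y)$. If $\psi_v\ne0$, it is the initial form of $Q$ at $v$ by (1.2.1). It is nonsingular of degree $D\ges2$ for general $v$. So $E$ is contained in the singular locus of the reduced cone $X$. By (B) in (1.4), every $v\in E$ corresponds to a singular point of $X_0$, and the tangent cone there is $X_0$ itself.
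\sk
The $\psi_v$ form a vector space of dimension at least $m\ges2$, since they have no common zero except $0$. So the discriminant vanishes at some $\psi_v\ne0$. Let $\psi$ be the product of the distinct irreducible factors of this $\psi_v$. By Lemma~(1.5), applied at $v$, the cone $\C^{n-m}\times\{\psi=0\}$ is bi-Lipschitz homeomorphic to $X_0$. By (B) its singular locus is nonempty and has dimension $n{-}m$. So $\psi$ is a nonsingular form of degree at least $2$, and this degree is $D$ by (C) in (1.4). Then $\psi_v$ is a constant multiple of $\psi$, hence is nonsingular. This is again a contradiction.
\ms
We conclude that $\ep=\ep'$, and Theorem~1 is proved.
\msn
{\bf 3.5.~Proofs of Corollaries~1 and 2.} Corollary~1 is a consequence of Theorem~1, the formula (2) and Lemma~(1.2).
\sk
For Corollary~2, note that the weighted homogeneous polynomials with given weights and with an isolated singularity form a Zariski open subset of a vector space. By Theorem~1 we can therefore join $f$ to $g$ by a smooth path $F_{\tau}$ $(\tau\in[0,1])$ of semi-weighted-homogeneous functions with the same weights, inside the complex line through $f$ and $g$. Let $\xi_{0,\tau}$ be the vector field $\xi_0$ of (1.1) for $F_{\tau}$. We have $|\dd_{\tau}F_{\tau}|\les C\rho$, and (1.1.1) holds uniformly in $\tau$. So the vector field $-(\dd_{\tau}F_{\tau})\,\xi_{0,\tau}$ satisfies $|\dot x_j|\les C\rho^{w_j}$ outside the origin. Its time one map then extends to a homeomorphism $\psi$ of $(\C^n,0)$. Since $F_{\tau}$ is constant along the trajectories, we get $f=g\circ\psi$. This proves Corollary~2.
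\bs\bs
\vbox{\centerline{\bf 4. Examples}
\bsn
The examples in this section show three phenomena which do not occur for Brieskorn-Pham polynomials.}
\msn
{\bf 4.1.~Example.} Consider the family of Brian\c{c}on and Speder \cite{BS},
$$f=x^{15}+xy^7+z^5+c\,y^6z\q(c\in\C),$$
with weights $\frac1{15},\frac2{15},\frac15$. For $c=0$, the slice $Z\cap\{x=1\}$ is defined by $y^7+z^5+1$, and its first Betti number is $24$. For general $c$, its equation has leading part $z^5+c\,y^6z$ with respect to the weights $\frac2{15},\frac15$, and the first Betti number is $(\frac{15}2-1)(5-1)=26$. So the number of vanishing cycles at an intermediate scale is not a function of the weights. This is why Betti numbers are compared in (3.3) only at the smallest scale.
\msn
{\bf 4.2.~Example.} Let $f=x^5+y^4+yz^2$, with weights $\frac15,\frac14,\frac38$. Here $D=2$ and $u_0=y$. For any fixed $C$, we have $f=t+o(t)$ on the ball of radius $Ct^{3/8}$ around $(t^{1/5},0,0)$. So the $Ct^{w_n}$-neighborhood of $Z$ does not contain the box $\{\rho\les t\}$, and an arbitrary disk in the box need not satisfy condition (i) of Proposition~(2.1). The factor $u_0$ in the deformation $F_{\ell}$ keeps the disks away from such points.
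\msn
{\bf 4.3.~Example.} Let
$$f=x_1^4+\cdots+x_{n-1}^4+x_n^2,\q\q g=x_1^5+\cdots+x_{n-1}^5+x_1x_n^2.$$
The weights are $(\frac14,\dots,\frac14,\frac12)$ and $(\frac15,\dots,\frac15,\frac25)$. They are proportional, and $D=D'=2$. So Proposition~(3.2) and (3.3.2) do not distinguish $Z_f$ from $Z_g$. We have $\ep=0$ and $\ep'=\frac12$, and the limits in (3.4.1--2) are $x_n^2$ and $x_1x_n^2$. Their zero sets are a hyperplane and a union of two hyperplanes.

\end{document}
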